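# On Manin's reconstruction problem for cubic hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a collinearity-preserving map from the rational points of a cubic surface onto a dense subset of a smooth cubic surface is reduction at a place. It follows that a smooth cubic surface with a rational point over an infinite field is determined, together with that field, by the collinearity relation on its rational points. The same holds in all higher dimensions in characteristic $\neq 2$.

**Contents**

§0. Introduction
§1. Generalities on cubic hypersurfaces and places
§2. Basic properties of homomorphisms
§3. Dominant homomorphisms between cubic surfaces
§4. Isomorphisms between cubic hypersurfaces
§5. Recovering the place

## §0. Introduction

Let $X\subset\mathbb P^N_K$ be a cubic hypersurface over a field $K$. A triple $(p,q,r)$ of points of $X(K)$ is *collinear* if $p+q+r$ is the intersection cycle of $X$ with a $K$-line, or if the three points lie on a $K$-line contained in $X$. When $p\ne q$ and the line $pq$ is not contained in $X$, the third point is unique and is written $p\circ q$. This partial composition law is studied in [Manin1] and [KM].

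Manin posed the problem of reconstructing $K$ and $X\subset \mathbb P^N_K$ from the set $X(K)$, equipped with combinatorial data of this kind ([Manin2], Problem 0.1.1). He also asked for functoriality: suitable maps of the combinatorial structures, and in particular isomorphisms, should come from maps of fields and linear maps (loc. cit., 0.2). We retain only the collinearity relation, and formulate two versions of the problem for smooth cubic hypersurfaces $X/K$ and $Y/L$.

**Isom-form.** A bijection $X(K)\to Y(L)$ preserving collinearity in both directions is given by an isomorphism $K\to L$ followed by a projective transformation.

**Hom-form.** A map $X(K)\to Y(L)$ preserving collinearity and having Zariski dense image is given, in suitable coordinates, by a place of $K$ with values in $L$.

For projective spaces, the analogous statements are the fundamental theorem of projective geometry and its extension to places (cf. [Klingenberg]). For plane cubics both forms are false, since collinearity only records a torsor under an abelian group. For surfaces, Manin obtained the following result; see [Manin2], §§2–3, for the precise hypotheses.

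**Theorem (Manin).** *Let $X$ be a cubic surface over $K$. Assume that $X(K)$ contains four suitably placed points whose tangent plane sections are split nodal or cuspidal cubics, with both types occurring. Then $K$ and $X$ can be reconstructed from $X(K)$, its collinearity relation, and its plane sections.*

In his proof a split nodal section supplies the multiplicative group of $K$, and a cuspidal section supplies the additive group. These sections are usually available only after extending $K$. For example, on a general cubic surface in characteristic $0$, a cuspidal section requires a rational point on the parabolic curve, which has genus $19$. Extending $K$ changes the combinatorial structure from which one starts. The model-theoretic reconstruction theorems for subvarieties of abelian varieties ([Zilber], [CH]) also do not meet this difficulty, since they concern algebraically closed fields.

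In this paper we remove the assumptions on tangent sections, dispense with coplanarity, and prove functoriality. A *specialization* from $X$ to $Y$ consists of a place $\sigma:\mathcal O\to L$ of $K$ and coordinates in which $X$ has an equation over $\mathcal O$ whose image under $\sigma$ is an equation of $Y$. It induces a reduction map $X(K)\to Y(L)$ preserving collinearity.

Our first result is the Hom-form for surfaces. It holds in every characteristic, and for maps defined only on a subset of $X(K)$ (cf. Theorem 3.1).

**Theorem A.** *Let $X$ be a cubic surface over a field $K$, and let $Y$ be a smooth cubic surface over an algebraically closed field $k$. Let $S\subset X(K)$ be closed under $\circ$. Then every map $\varphi:S\to Y(k)$ which preserves collinearity and has Zariski dense image is induced by a specialization.*

*If $S=X(K)$, the place is unique, and it is a field embedding if and only if $\varphi$ is injective.*

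As in [Manin2], we identify two tangent sections by means of the pencil of planes through their singular points. We observe that this identification is a word in $\circ$, and is therefore respected by $\varphi$. Each of the two sections then gives a family of involutions of one projective line, whether or not the section is split. Products of these involutions are homotheties, and commutators of homotheties are translations. These translations take over the role of the cuspidal section (cf. Proposition 5.1).

Our second result is the Isom-form (cf. Theorem 4.1).

**Theorem B.** *Let $X$ and $Y$ be smooth cubic hypersurfaces of dimension $\ge2$ over infinite fields $K$ and $L$, each with a rational point. Assume that both are surfaces, or that both fields have characteristic $\neq2$. Then every bijection $X(K)\to Y(L)$ preserving collinearity in both directions is induced by a unique pair consisting of an isomorphism $\sigma:K\to L$ and a projective isomorphism $X\otimes_{K,\sigma}L\to Y$.*

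For instance, if $X$ is a smooth cubic hypersurface of dimension $\geq 2$ over $\mathbb Q$, every permutation of $X(\mathbb Q)$ which is an automorphism of the collinearity relation is projective.

We do not treat the Isom-form over finite fields, for singular hypersurfaces, or in characteristic $2$ and dimension $\ge3$. Nor do we address the other question of [Manin2], 0.2, which asks for axioms characterizing the structures that come from cubic surfaces.

Section 1 collects the geometric facts we need, and section 2 studies the maps induced on tangent sections. Theorems A and B are proved in sections 3 and 4. Section 5, which is independent of the others, constructs the place.

## §1. Generalities on cubic hypersurfaces and places

### 1.1. Notations and composition of points

Let $W$ be a finite-dimensional vector space over $K$, and let $X\subset\mathbb P(W)$ be defined by a nonzero cubic form $F$. We use the same letter for a point and a vector representing it, and $\langle\ \rangle$ denotes linear span. A property holds for *general* points of an irreducible variety if it holds on a dense open subset. Write
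$$F(su+tv)=s^3F(u)+s^2t\,B(u,v)+st^2B(v,u)+t^3F(v).$$
Thus $B(u,v)=\nabla F(u)\cdot v$. For $p\in X$, put $T_p=\{v\mid B(p,v)=0\}$. This subspace contains $p$, and is the tangent hyperplane when $p$ is smooth.

A pair $p,q\in X$ is *composable* if at least one of $B(p,q)$, $B(q,p)$ is nonzero, and *transversal* if both are nonzero. Composability means that $p\ne q$ and the line $pq$ is not contained in $X$. In that case
$$p\circ q=B(q,p)\,p-B(p,q)\,q.\tag{1.1}$$
A word in $\circ$ is *defined* if every pair composed in it is composable.

On a smooth plane cubic over an algebraically closed field we use the group law with origin at a flex, so that $p\circ q=-p-q$. We set
$$w(p;q,r)=\bigl((p\circ q)\circ(p\circ r)\bigr)\circ(q\circ r).$$
For distinct points of a smooth plane cubic, this word is defined exactly when $2(p+q+r)\neq0$, and its value is then $-2p$.

**Lemma 1.1.** *On any cubic hypersurface, if $w(p;q,r)$ is defined, it lies in $T_p\cap\langle p,q,r\rangle$.*

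*Proof.* It clearly lies in $\langle p,q,r\rangle$. Compute it as a vector by (1.1), which gives $0$ when a composition is undefined. Then $B(p,w(p;q,r))$ is a universal polynomial over $\mathbb Z$ in the seven coefficients of the form $F(x_0p+x_1q+x_2r)$. Over $\mathbb C$, this polynomial vanishes whenever the ternary form defines a smooth curve, because $-2p$ lies on the tangent at $p$. Hence it vanishes identically. ∎

**Lemma 1.2.** *Let $X\subset \mathbb P^N$ be smooth of dimension $\geq2$, and let $r\in X$.*

(i) *Let $U\subset X$ be dense and open. For general $a\in X$, the pair $r,a$ is transversal, both $a$ and $b=r\circ a$ lie in $U$, and $r=a\circ b$.*

(ii) *A general hyperplane through $r$ cuts $X$ in a smooth variety.*

*Proof.* Take $r=(1:0:\dots:0)$ and write $F=x_0^2\ell+x_0Q+G$, where $\ell,Q,G$ do not involve $x_0$. Smoothness gives $B(r,\cdot)=\ell\ne0$.

Suppose that $B(\cdot,r)=2x_0\ell+Q$ vanishes on $X$. Then it is the zero form, so the characteristic is $2$ and $\partial F/\partial x_0=0$. The other $N$ partial derivatives have a common zero, which lies on $X$ by Euler's identity. This contradicts smoothness.

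Thus $r,a$ is transversal for general $a$. The points $r,a,r\circ a$ are then distinct, and $a\mapsto r\circ a$ is a birational involution. This proves (i).

The tangent hyperplanes form an irreducible closed subvariety of dimension $\leq N-1$ of the dual space. We have just seen that they do not all pass through $r$. So this subvariety does not contain the $(N-1)$-dimensional space of hyperplanes through $r$, which proves (ii). ∎

### 1.2. Tangent sections of cubic surfaces

Let $X$ be a cubic surface and $p\in X(K)$ a smooth point. Put $C_p=X\cap\mathbb P(T_p)$. For $v\in T_p$ we have
$$F(sp+v)=s\,Q_p(v)+F(v),\qquad Q_p(v)=B(v,p),$$
and $Q_p$ is a quadratic form on the two-dimensional space $T_p/\langle p\rangle$.

The *direction* $[x]$ of $x\in C_p\setminus\{p\}$ is its image in $\mathbb P(T_p/\langle p\rangle)$. Each direction at which $Q_p$ is nonzero belongs to exactly one such point $x$.

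Suppose that $p$ lies on no line of $X$ over $\overline K$. Then $Q_p(x)\neq0$ for all $x\in C_p\setminus\{p\}$. Moreover, $C_p$ contains no line, since the conic residual to a line missing $p$ would be singular at $p$.

**Lemma 1.3.** *Let $e,a,b\in C_p(K)\setminus\{p\}$ have distinct directions, with $Q_p(e)\neq0$. Choose an affine coordinate $t$ on the line of directions with $[e]=\infty$, and normalize $Q_p$ to a monic quadratic polynomial $Q(t)$. If $u=(e\circ a)\circ b$ is defined, then $u\ne p$ and*
$$[u]=[a]+\frac{Q([a])}{[b]-[a]}.$$

*Proof.* Write the equation of $C_p$ as $sQ+G=0$, where $Q,G$ are binary forms, and put $x=e\circ a$. The line $ea$ misses $p$, so $x\neq p$. The line $xb$ also misses $p$, since otherwise it would meet $X$ in at least $2p+x+b$ and be contained in $X$. In particular $u\ne p$.

The two lines therefore have equations $s=\lambda_1$ and $s=\lambda_2$, with $\lambda_i$ binary linear forms. Let $\ell_z$ be a nonzero linear form vanishing at $[z]$. Then
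$$\lambda_1Q+G=c_1\ell_x\ell_e\ell_a,\qquad \lambda_2Q+G=c_2\ell_x\ell_b\ell_u,\qquad c_1c_2\neq0.$$
Both lines contain $x$, so $\lambda_1-\lambda_2=c\,\ell_x$ for some constant $c$. Subtracting gives
$$cQ=c_1\ell_e\ell_a-c_2\ell_b\ell_u.$$
If $[u]=\infty$, evaluation at $\infty$ gives $c=0$, and hence $[a]=[b]$, a contradiction. So we may take $\ell_e=1$ and $\ell_z=t-[z]$ for $z=a,b,u$. The leading coefficients give $c=-c_2$. Evaluation at $[a]$ gives $Q([a])=([a]-[b])([a]-[u])$. ∎

If $p,q$ is a transversal pair, there are natural isomorphisms
$$T_p/\langle p\rangle\ \xrightarrow{\sim}\ W/\langle p,q\rangle\ \xleftarrow{\sim}\ T_q/\langle q\rangle.\tag{1.2}$$
They identify the directions at $p$ and at $q$ with the planes through the line $pq$. This is the identification used in [Manin2], 0.3. Through it, we regard $Q_p$ and $Q_q$ as forms on the same space.

We use the following standard facts on a smooth cubic surface over an algebraically closed field, valid in every characteristic (cf. [Siksek], §2). It contains finitely many lines, its plane sections are reduced, and a general plane section is smooth. In particular, only finitely many points $p$ satisfy $Q_p=0$, since three distinct lines pass through each of them.

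**Lemma 1.4.** *Let $X$ be a smooth cubic surface over an algebraically closed field. A general pair $(p,q)\in X^2$ has the following properties, as does the pair $(q,p)$.*

(i) *It is transversal, and $p$ lies on no line of $X$.*

(ii) *The forms $Q_p$ and $Q_q$ are linearly independent.*

(iii) *For general $r\in X$, the word $w(p;q,r)$ is defined and differs from $p$.*

(iv) *For all but finitely many $x\in C_p$, the word $w(q;p,x)$ is defined and differs from $q$.*

*Proof.* Property (i) follows from Lemma 1.2 and the finiteness of the set of lines. Choose a smooth plane section $E$ containing no point $z$ with $Q_z=0$.

Property (ii) is an open condition on transversal pairs. Take for $p$ a flex of $E$ and for $q$ a general point of $E$. This pair is transversal. The nonzero form $Q_p$ vanishes at the plane of $E$, whereas $Q_q$ does not. So the open condition is nonempty.

The variety
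$$I=\{(p,x)\in X^2\mid B(p,x)=0,\ B(x,p)\neq0\}\tag{1.3}$$
is an open subset of a $\mathbb P^1$-bundle over $X$, hence irreducible. The conditions on the words in (iii) and (iv) are open on $X^3$ and on $I\times X$, respectively. The first holds for general $p,q,r\in E$. The second holds for general $p,q\in E$ and $x=-2p$, since then $2(q+p+x)=2(q-p)\neq0$ and $3q\ne0$. Projecting these nonempty open sets to $X^2$ gives (iii) and (iv). ∎

### 1.3. Places and specializations

A *place* of $K$ with values in a field $L$ is a homomorphism $\sigma:\mathcal O\to L$, where $\mathcal O$ is a valuation ring of $K$ and $\ker\sigma$ is its maximal ideal. We allow $\mathcal O=K$, and put $\sigma(t)=\infty$ for $t\in\mathbb P^1(K)\setminus\mathcal O$. A vector over $\mathcal O$ is *primitive* if one of its entries is a unit.

Let $E$ and $E'$ be vector spaces of the same dimension over $K$ and $L$. A choice of bases defines a *reduction map* $\mathbb P(E)(K)\to\mathbb P(E')(L)$, which applies $\sigma$ to a primitive coordinate vector.

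**Lemma 1.5.** (i) *Suppose that a reduction map sends $a_0,\dots,a_{n+1}\in\mathbb P^n(K)$ to a projective frame. Then these points form a projective frame, and in the coordinates defined by the two frames the map is given by applying $\sigma$ to primitive vectors.*

(ii) *The reduction map of a specialization from $X$ to $Y$ preserves collinearity. If $Y$ is smooth, so is $X$.*

*Proof.* (i) Primitive representatives of $a_0,\dots,a_n$ have unit determinant, so they form a basis of $\mathcal O^{n+1}$. In this basis, all coordinates of a primitive representative of $a_{n+1}$ are units. Rescale the basis by these units.

(ii) A $K$-line has a basis consisting of two vectors over $\mathcal O$ with independent reductions. Given a collinear triple on the line, Gauss's lemma writes the restricted equation of $X$ as $c\,\ell_1\ell_2\ell_3$. Here $c\in\mathcal O$, and the $\ell_i$ are primitive linear forms vanishing at the three points. Applying $\sigma$ proves the first assertion. The second holds because the non-smooth locus of the model is proper over $\mathcal O$. ∎

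The next lemma is a version for places of the classical fact that a map of an affine space preserving all directions is a homothety or a translation. If $E\subset\widetilde E$ is a hyperplane, we view $\mathbb P(\widetilde E)\setminus\mathbb P(E)$ as an affine space with $\mathbb P(E)$ at infinity.

**Lemma 1.6.** *Let $E\subset\widetilde E$ and $E'\subset\widetilde E'$ be hyperplanes, and let $\mathrm{red}:\mathbb P(E)(K)\to\mathbb P(E')(L)$ be a reduction map. Let $M$ be a nonempty set with a symmetric relation $\sim$. Suppose that each $r\in M$ is assigned rational points $\bar r$ and $\bar r'$ of the two affine spaces, subject to the following conditions.*

(a) *If $r\sim s$, then $\bar r\ne\bar s$ and $\bar r'\neq\bar s'$, and $\mathrm{red}$ sends the point at infinity of the line $\bar r\bar s$ to that of the line $\bar r'\bar s'$.*

(b) *For every finite $M_0\subset M$, there is $u\in M$ related to all elements of $M_0$ such that $\bar u'$ lies on none of the lines $\bar r'\bar s'$ with $r\sim s$ in $M_0$.*

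*Then there is a reduction map $\mathbb P(\widetilde E)(K)\to\mathbb P(\widetilde E')(L)$, for the same place, sending $\bar r$ to $\bar r'$ for every $r\in M$.*

*Proof.* Realize the affine spaces as translates of $E$ and $E'$. Let $(e_i)$ and $(e_i')$ be the bases defining $\mathrm{red}$. Put $\Lambda=\bigoplus\mathcal Oe_i$, and let $\rho:\Lambda\to E'$ be the $\sigma$-semilinear map with $\rho(e_i)=e_i'$.

Call $(\lambda,\mu)\in K^\times\times L^\times$ a *scale* for a related pair $r,s$ if
$$\lambda(\bar r-\bar s)\in\Lambda,\qquad \rho\bigl(\lambda(\bar r-\bar s)\bigr)=\mu(\bar r'-\bar s').\tag{1.4}$$
By (a), the scales for a given pair form one coset of $\{(u,\sigma u)\mid u\in\mathcal O^\times\}$.

Consider three pairwise related elements whose primed points are not on a line. Their difference vectors satisfy $v_1+v_2+v_3=0$ and $v_1'+v_2'+v_3'=0$, and the $v_i'$ are pairwise independent. Choose $\lambda$ so that all $\lambda v_i$ lie in $\Lambda$ and at least one is primitive. By (a), $\rho(\lambda v_i)=\mu_iv_i'$, with the $\mu_i$ not all zero. Since $\sum\mu_iv_i'=0$, all the $\mu_i$ are equal. Thus the three pairs have the same scales.

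Given $r\sim s$ and $r_1\sim s_1$, choose $u$ by (b) for $\{r,s,r_1,s_1\}$, and then $v$ for $\{r,r_1,u\}$. The triples $(r,s,u)$, $(r,u,v)$, $(r_1,u,v)$, $(r_1,s_1,u)$ show that the two given pairs have the same scales.

Fix a common scale $(\lambda,\mu)$. Any two elements of $M$ are related to a common third, so (1.4) holds for all $r,s\in M$. For a fixed $r_0\in M$, the bases $(\bar r_0,\lambda^{-1}e_i)$ and $(\bar r_0',\mu^{-1}e_i')$ define the required map. ∎

## §2. Basic properties of homomorphisms

### 2.1. Homomorphisms and words

Let $X\subset\mathbb P(W)$ and $Y\subset\mathbb P(W')$ be cubic hypersurfaces over $K$ and $L$. Let $S\subset X(K)$ be *closed under* $\circ$, meaning that $p\circ q\in S$ for all composable $p,q\in S$.

**Definition 2.1.** A map $\varphi:S\to Y(L)$ is a *homomorphism* if it sends every collinear triple $(p,q,r)$ in $S$ with $p\ne q$ to a collinear triple. It is *dominant* if its image is Zariski dense. An *isomorphism* is a bijection $X(K)\to Y(L)$ which is a homomorphism in both directions.

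We write $p'=\varphi(p)$, and $B'$ for the analogue of $B$ on $W'$.

**Lemma 2.2.** *Let $\varphi$ be a homomorphism.*

(i) *If $p,q\in S$ and $B(p,q)=0$, then $B'(p',q')=0$.*

(ii) *If a word in $\circ$ is defined on $p_1',\dots,p_n'$, then it is defined on $p_1,\dots,p_n$. Its value there lies in $S$, and $\varphi$ sends it to the value on $p_1',\dots,p_n'$.*

*Proof.* For distinct points, $B(p,q)=0$ is equivalent to the collinearity of $(p,q,p)$. Also $B'(p',p')=0$. This proves (i).

By (i), if $p',q'$ is composable, so is $p,q$. The triple $(p',q',(p\circ q)')$ is then collinear, so $(p\circ q)'=p'\circ q'$. Now (ii) follows by induction on the length of the word. ∎

### 2.2. The induced maps on directions

Until the end of §3, we assume that $X$ is a cubic surface, that $Y$ is a smooth cubic surface over an algebraically closed field $k$, and that $\varphi:S\to Y(k)$ is a dominant homomorphism. A tuple in $S^n$ will be called *general* if its image is general in $Y^n$. Such tuples exist because $\varphi(S)^n$ is dense.

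Fix $p,q\in S$ such that $(p',q')$ is as in Lemma 1.4. By Lemma 2.2, the pair $p,q$ is transversal. In particular, both points are smooth. Put
$$D=\mathbb P(W/\langle p,q\rangle)(K),\qquad D'=\mathbb P(W'/\langle p',q'\rangle)(k).$$
We identify these with the lines of directions by (1.2).

Let $x\in S\cap C_p$ satisfy $x'\neq p'$. Then $x'\in C_{p'}$ and $Q_{p'}(x')\neq0$. By Lemma 2.2(i), $Q_p(x)\neq0$, so $x$ is determined by its direction. Hence
$$f_p([x])=[x']$$
defines a map from a subset of $D$ to $D'$. Define $f_q$ in the same way.

**Lemma 2.3.** *The following statements hold, also with $p$ and $q$ interchanged.*

(i) *Let $r,s\in S$, with $r',s'\notin T_{p'}$. Suppose that $w(p';r',s')$ is defined and differs from $p'$. Then the projections $\bar r,\bar s$ from $p$ are distinct points of the affine plane $\mathbb P(W/\langle p\rangle)\setminus\mathbb P(T_p/\langle p\rangle)$, and likewise for $r',s'$. The map $f_p$ sends the point at infinity of $\bar r\bar s$ to that of $\bar r'\bar s'$.*

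(ii) *The image of $f_p$ is infinite.*

(iii) *There is a finite set $\Sigma\subset D'$ such that, whenever $f_p(z)$ is defined and lies outside $\Sigma$, the value $f_q(z)$ is defined and equals $f_p(z)$.*

*Proof.* (i) By Lemma 2.2, we have $r,s\notin T_p$, and $x=w(p;r,s)$ is defined, with $x'=w(p';r',s')\neq p'$. By Lemma 1.1, $x$ lies in $T_p\cap\langle p,r,s\rangle$. Since $x\neq p$, this forces $\bar r\neq\bar s$, and $[x]$ is the point at infinity of $\bar r\bar s$. The same argument applies to $x'$.

(ii) Apply (i) with $r=q$ and $s$ general, using Lemma 1.4(iii). The resulting values of $f_p$ are the planes $\langle p',q',s'\rangle$. There are infinitely many of them.

(iii) Let $z=[x]$, with $x$ as in the definition of $f_p$. By Lemma 1.4(iv), if $[x']$ avoids a finite set, then $y=w(q;p,x)$ is defined, lies in $S$, and satisfies $y'=w(q';p',x')\ne q'$. By Lemma 1.1, $y\in C_q\cap\langle p,q,x\rangle$. Thus $[y]=[x]$ in $D$, and similarly $[y']=[x']$ in $D'$. ∎

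## §3. Dominant homomorphisms between cubic surfaces

We keep the notations of 2.2. This section proves the following precise form of Theorem A.

**Theorem 3.1.** (i) *The dominant homomorphism $\varphi$ is the restriction to $S$ of the reduction map of a specialization from $X$ to $Y$. In particular, $X$ is smooth.*

(ii) *Suppose that $S=X(K)$. Then the place $\sigma:\mathcal O\to k$ is unique, and $\varphi$ is injective if and only if $\mathcal O=K$.*

(iii) *Suppose moreover that $Y$ is defined over a subfield $L\subset k$, and that $\varphi(X(K))\subset Y(L)$. Then $\sigma(\mathcal O)\subset L$, and the specialization can be defined over $L$. If $\varphi$ is a bijection onto $Y(L)$, then $\sigma$ is an isomorphism $K\to L$.*

We prove (i) first on the line $D$, then on the projections from $p$ and $q$, and finally on the whole space.

**Lemma 3.2.** *There exist a place $\sigma:\mathcal O\to k$, a reduction map $\mathrm{red}:D\to D'$, and a finite set $\Sigma_0\subset D'$ such that each of $f_p$, $f_q$ agrees with $\mathrm{red}$ wherever it is defined with value outside $\Sigma_0$.*

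*Proof.* Take $\Sigma$ as in Lemma 2.3(iii), for both orders of $p,q$. Choose $e\in S\cap C_p$ with $e'\neq p'$ and $[e']\notin\Sigma$. Choose coordinates on $D$ and $D'$ for which $[e]=\infty$ and $[e']=\infty$.

The forms $Q_p,Q_q,Q_{p'},Q_{q'}$ do not vanish at $\infty$. Normalize them to monic polynomials $Q_1,Q_2,Q_1',Q_2'$. By Lemma 1.4(ii), $Q_1'\neq Q_2'$.

Let $U\subset K$ be the set on which $f_p$ is defined with value outside $\Sigma\cup\{\infty\}$. The corresponding set for $f_q$ is the same. Let $f:U\to k$ be the common restriction of the two maps. Its image is infinite, and $Q_i(y)$ and $Q_i'(f(y))$ are nonzero for $y\in U$.

Let $y,z\in U$ be the directions of $a,b\in S\cap C_p$. Since $C_{p'}$ contains no line, $(e'\circ a')\circ b'$ is defined unless $b'=e'\circ a'$. Therefore, if $f(z)$ avoids a finite set depending on $y$, we may apply Lemma 2.2(ii), and then Lemma 1.3 on both $X$ and $Y$. We obtain
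$$f_p\Bigl(y+\frac{Q_1(y)}{z-y}\Bigr)=f(y)+\frac{Q_1'(f(y))}{f(z)-f(y)}.$$
After enlarging the finite set, the right side lies outside $\Sigma\cup\{\infty\}$. The same argument at $q$ gives the corresponding formula for $Q_2,Q_2'$.

These are the hypotheses of Proposition 5.1, which gives the assertion. ∎

**Lemma 3.3.** *There is a reduction map $\mathbb P(W/\langle p\rangle)(K)\to\mathbb P(W'/\langle p'\rangle)(k)$, for the place $\sigma$, sending $\bar r$ to $\bar r'$ for $r=q$ and for general $r\in S$. The same holds with $p$ and $q$ interchanged.*

*Proof.* Let $\Omega\subset Y^2$ consist of the pairs $(a,b)$ such that $a,b\notin T_{p'}$ and $w(p';a,b)$ is defined, differs from $p'$, and has direction outside $\Sigma_0$. This set is open and symmetric. By Lemma 1.4(iii), it contains $(q',b)$ for general $b$.

Let $M$ be the set of $r\in S$ for which $r'$ lies in the first projection of $\Omega$. It contains $q$ and all general elements of $S$. Put $r\sim s$ if $(r',s')\in\Omega$.

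Condition (a) of Lemma 1.6 follows from Lemmas 2.3(i) and 3.2. Condition (b) asks for $u\in S$ with $u'$ in finitely many dense open subsets of $Y$ and outside finitely many planes. It holds because $\varphi$ is dominant. ∎

*Proof of Theorem 3.1.* (i) Choose general $r_1,r_2,r_3\in S$. Then $p',q',r_1',r_2',r_3'$ is a projective frame. By Lemmas 3.3 and 1.5(i), the projection of $q,r_1,r_2,r_3$ from $p$ is a frame, and so is the projection of $p,r_1,r_2,r_3$ from $q$. Hence $p,q,r_1,r_2,r_3$ is a frame.

On both sides, use coordinates $x_0,\dots,x_3$ in which the first four points are the coordinate points and the fifth is $(1:1:1:1)$. Let $\psi:\mathbb P^3(K)\to\mathbb P^3(k)$ be the reduction map for $\sigma$ in these coordinates.

By Lemma 1.5(i), the two maps of Lemma 3.3 are the coordinatewise reductions of $(x_1:x_2:x_3)$ and $(x_0:x_2:x_3)$. For general $r\in S$ we have $x_3(r')\neq0$. It follows that each $(x_i/x_3)(r)$ lies in $\mathcal O$ and has image $(x_i/x_3)(r')$. Thus $\varphi(r)=\psi(r)$ for general $r\in S$.

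Scale $F$ so that its coefficient vector is primitive. The nonzero cubic form $\sigma(F)$ vanishes on a dense subset of $Y$, so it defines $Y$. We have obtained a specialization.

Now let $r\in S$ be arbitrary, and choose $a\in S$ general. By Lemmas 1.2(i) and 2.2, the point $b=r\circ a$ is defined and general in $S$, and $r'=a'\circ b'$. By Lemma 1.5(ii), the triple
$$(\psi(r),\psi(a),\psi(b))=(\psi(r),a',b')$$
is collinear. Hence $\psi(r)=r'$.

(ii) Use the coordinate $t=x_2/x_3$ on $D$ and $D'$. Let $Z\subset D'$ be the zero set of $Q_{p'}$, which has at most two elements.

Since $B'(p',q')\neq0$, the equation of $T_p$ expresses $x_1$ as an $\mathcal O$-linear form in $x_2,x_3$. The equation of $C_p$ is then
$$x_0Q(x_2,x_3)+G(x_2,x_3)=0,$$
with coefficients in $\mathcal O$, and it reduces to the equation of $C_{p'}$. If $\sigma(t)\notin Z$, solving for $x_0$ gives a point of $X(K)=S$ with direction $t$, whose reduction differs from $p'$ and has direction $\sigma(t)$. Conversely, if a point of direction $t$ has reduction different from $p'$, that reduction has direction $\sigma(t)$, which lies outside $Z$. Therefore
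$$f_p(t)\text{ is defined}\iff\sigma(t)\notin Z,\qquad\text{and then } f_p(t)=\sigma(t).\tag{3.1}$$

Suppose that a second specialization, with place $\sigma_1$, induces $\varphi$. By Lemma 1.5(i), it is coordinatewise reduction in the same coordinates, so (3.1) also holds for $\sigma_1$. The field $\sigma(\mathcal O)$ is infinite, by Lemma 2.3(ii). So every $t\in\mathcal O$ can be written as
$$t=u_1-u_2,\qquad u_i\in\mathcal O,\quad\sigma(u_i)\notin Z.\tag{3.2}$$
By (3.1), $\sigma_1(u_i)=\sigma(u_i)$, and hence $\sigma_1(t)=\sigma(t)$. By symmetry the two places coincide.

If $\mathcal O=K$, then $\varphi$ is injective. Otherwise there are distinct $t_1,t_2\in\mathcal O$ with $\sigma(t_1)=\sigma(t_2)\notin Z$. The corresponding points of $C_p$ are distinct and have the same image.

(iii) The frame $p',q',r_1',r_2',r_3'$ is $L$-rational. So our coordinates are defined over $L$, and $f_p$ takes $L$-rational values. Now (3.1) and (3.2) give $\sigma(\mathcal O)\subset L$.

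If $\varphi$ is a bijection onto $Y(L)$, then $\mathcal O=K$. Every $t\in L\setminus Z$ is the value of $x_2/x_3$ at a point of $C_{p'}(L)$, and so belongs to $\sigma(K)$. Since $L$ is infinite, $\sigma(K)=L$. ∎

**Remark 3.2.** Part (i) uses only compositions of distinct points. The set $S$ need not contain all the rational points of any tangent section. In particular, it may be generated by finitely many points.

## §4. Isomorphisms between cubic hypersurfaces

Let $X\subset\mathbb P(W)$ and $Y\subset\mathbb P(W')$ be smooth cubic hypersurfaces of dimension $\ge2$ over infinite fields $K$ and $L$, each with a rational point. In this section "general" has its usual meaning from 1.1.

We use the theorem of [Kollár]: *a smooth cubic hypersurface of dimension at least $2$ over any field is unirational over that field if it has a rational point.* Thus rational points are Zariski dense on $X$, on $Y$, and on each of their smooth linear sections of dimension $\ge2$ having a rational point.

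**Theorem 4.1.** *Assume that $X$ and $Y$ are surfaces, or that $K$ and $L$ have characteristic $\neq2$. Then every isomorphism $\varphi:X(K)\to Y(L)$ is induced by a bijection $W\to W'$ which is semilinear for a field isomorphism $\sigma:K\to L$ and carries $X$ onto $Y$. The isomorphism $\sigma$ is unique, and the semilinear map is unique up to a scalar.*

If both are surfaces, this follows from Theorem 3.1 with $k=\overline L$. For the rest of the section, assume that the characteristics differ from $2$. Lemma 2.2 applies both to $\varphi$ and to its inverse.

**Lemma 4.2.** *At a general point $p$ of a smooth cubic surface, the curve $C_p$ has only finitely many flexes.*

*Proof.* Work over an algebraically closed field. For general $p$, the curve $C_p$ is irreducible. Its smooth locus can be identified with $\mathbb G_m$ or $\mathbb G_a$, written additively, so that three points are collinear when their sum is a fixed element $c$. Infinitely many flexes can occur only in characteristic $3$, with $C_p$ cuspidal, and then every smooth point is a flex.

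Suppose that this happens for a dense set of points $p$. Then $Q_x$ has zero discriminant at every point $x$ of the surface. Moreover, $Q_x$ vanishes on $T_p\cap T_x$ for a dense set of pairs $(p,x)$ in the irreducible variety $I$ of (1.3), and hence for all of them.

Take a smooth plane section $E$ containing no point $z$ with $Q_z=0$. Let $x$ be a flex of $E$, with tangent line $m$. Then $m$ is the only zero of $Q_x$. Let $p\in E$ have order $2$ for the origin $x$. Then $(p,x)\in I$, so $\mathbb P(T_p)$ contains $m$. It also contains $p\notin m$, so it is the plane of $E$. This contradicts the smoothness of $E$. ∎

**Lemma 4.3.** *Let $X_1$ be a smooth section of $X$ by a projective $3$-space over $K$, with $X_1(K)\ne\emptyset$. Then $\varphi(X_1(K))$ is contained in a projective $3$-space over $L$.*

*Proof.* Choose a general $p\in X_1(K)$, and let $C$ be the tangent section of $X_1$ at $p$. The set $C(K)$ is infinite. By Lemma 4.2, it contains a smooth point $x$ whose tangent meets $C$ again at a point $x_*\neq x$. Choose a smooth point $y\in C(K)\setminus\{x,x_*\}$. The points $x',x_*',y'$ span a plane $\Pi'$.

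In the notation of the preceding proof, for smooth $z\neq x,y$ the word $w(x;y,z)$ is defined when $2(x+y+z-c)\neq0$, and it then equals $x_*$. Since the characteristic is not $2$, this excludes only finitely many $z$. For the remaining $z\in C(K)$ we have $x_*'\in\langle x',y',z'\rangle$, and therefore $z'\in\Pi'$.

We next show that $p'\in\Pi'$. For general $q,r,s\in X_1(K)$, consider
$$w(p;q,r),\qquad w(p;r,s),\qquad w(p;s,q).$$
By Lemmas 1.1 and 1.4(iii), these are points of $C$ whose directions are those of the sides of the triangle $\bar q\bar r\bar s$ obtained by projection from $p$. The sides of a general triangle have three general directions. So we may assume that these three points are not on a line and that their images lie in $\Pi'$. The images then span $\Pi'$.

They also lie in $T_{p'}\cap\langle p',q',r',s'\rangle$. This subspace has projective dimension at most $2$, since $q'\notin T_{p'}$. Hence it equals $\Pi'$, and $p'\in\Pi'$.

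Fix a general $q\in X_1(K)$. For general $r\in X_1(K)$, the point $w(p';q',r')$ lies in $\Pi'\cap\langle p',q',r'\rangle$ and is not on the line $p'q'$. Thus $r'\in\langle\Pi',q'\rangle$. By Lemma 1.2(i), every point of $X_1(K)$ is the composite of two such points $r$. Its image therefore lies in the same $3$-space. ∎

**Lemma 4.4.** *For $X_1$ as in Lemma 4.3, the restriction of $\varphi$ to $X_1(K)$ is induced by a semilinear bijection between the two $3$-spaces, for some isomorphism $K\to L$.*

*Proof.* Let $P'$ be a $3$-space containing $S'=\varphi(X_1(K))$. Since $S'$ contains composable pairs, $Y_1=Y\cap P'$ is a cubic surface. The set $S'$ is closed under $\circ$, and $\varphi^{-1}:S'\to X_1(\overline K)$ is a dominant homomorphism. By Theorem 3.1(i), $Y_1$ is smooth.

Lemma 4.3 for $\varphi^{-1}$ now shows that $\varphi^{-1}(Y_1(L))$ lies in a $3$-space. This must be the span of $X_1$. Hence $\varphi(X_1(K))=Y_1(L)$, and Theorem 3.1(iii) applies. ∎

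*Proof of Theorem 4.1.* By Lemma 1.2(ii), there is a chain of smooth linear sections through a rational point of $X$, with dimensions increasing by one from $2$ to $\dim X$. Lemma 4.4 gives an isomorphism $\sigma:K\to L$ for the first member. We show by induction that on each member $\varphi$ is induced by an injective $\sigma$-semilinear map.

Let $X_1\subset\mathbb P(W_1)$ and $X_2\subset\mathbb P(W_2)$ be consecutive members. Suppose that $\theta:W_1\to W'$ induces $\varphi$ on $X_1(K)$, and put $W_1'=\theta(W_1)$.

The equation of $Y$ is nonzero on $W_1'$, since $\varphi(X_1(K))$ contains composable pairs. By density, it defines $\theta(X_1)$ there. As $\sigma$ is bijective, every $L$-point of $Y\cap\mathbb P(W_1')$ is the image of a point of $X_1(K)$. Consequently
$$r'\notin\mathbb P(W_1')\qquad\text{for } r\in X_2(K)\setminus X_1(K).\tag{4.1}$$

A general quadruple $(r,s,p,q)\in X_2^2\times X_1^2$ has the following properties:

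- It spans a $3$-space $P$ such that $X\cap P$ is smooth, and $r,s\notin X_1$.
- The plane $\Pi=P\cap\mathbb P(W_1)$ cuts $X$ in a smooth cubic.
- The tangent to this cubic at $p$ meets it again at a point $x$ outside the line $pq$.

Indeed, these conditions are open, and we can satisfy them by first choosing a general $P$ and then choosing the points. Let $\Omega\subset X_2^2$ be a symmetric dense open set such that, for $(r,s)\in\Omega$, they hold for general $(p,q)$.

Let $(r,s)$ be a $K$-point of $\Omega$, and let $o$ be the intersection of the line $rs$ with $\mathbb P(W_1)$. We claim that the line $r's'$ meets $\mathbb P(W_1')$ at $\theta(o)$.

Take general $p,q\in X_1(K)$. The plane $\Pi=\langle p,q,o\rangle$ is spanned by the points $p,q,x\in X_1(K)$. Hence the semilinear map on $P$ given by Lemma 4.4 sends $\Pi$ onto $\theta(\Pi)$. It follows that $r's'$ meets $\theta(\Pi)$ in an $L$-point $o'$.

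By (4.1), $o'$ is the only point of $r's'$ in $\mathbb P(W_1')$, so it is independent of $p,q$. Thus $\theta^{-1}(o')\in\langle p,q,o\rangle$ for general $p,q\in X_1(K)$. Since $X_1$ is not contained in a plane, $\theta^{-1}(o')=o$. This proves the claim.

Let $M$ be the set of $K$-points in the first projection of $\Omega$, with the relation defined by $\Omega$, and fix $r_0\in M$. Any two elements of $M$ are related to a common third. By the claim, $\varphi(M)$ therefore lies in $\mathbb P(W_2')$, where $W_2'=\langle W_1',r_0'\rangle$.

Apply Lemma 1.6 to $W_1\subset W_2$ and $W_1'\subset W_2'$, with $\mathcal O=K$. Condition (a) is the claim. Condition (b) holds for general $u\in X_2(K)$, because $\varphi$ sends three points not on a line to three points not on a line. We obtain a $\sigma$-semilinear bijection $W_2\to W_2'$ agreeing with $\varphi$ on $M$.

As before, it carries $X_2$ onto $Y\cap\mathbb P(W_2')$. Both it and $\varphi$ commute with $\circ$, so they agree on all of $X_2(K)$ by Lemma 1.2(i). This completes the induction.

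The resulting map $W\to W'$ is surjective, since $Y(L)$ spans $\mathbb P(W')$. The uniqueness of $\sigma$ follows from Theorem 3.1(ii), applied to a surface section. Given $\sigma$, the projective transformation is determined by its values on the dense set $X(K)$. ∎

## §5. Recovering the place

This section proves the proposition used in Lemma 3.2. We recover a ring from its action on a group of translations. This device is classical; see [Artin], Chapter II, and its use for root groups in [BT]. Here the translations are not given in advance, and they may form only a proper subgroup of $K$.

For a monic quadratic polynomial $Q$ and an element $y$ with $Q(y)\neq0$, define the projective involution
$$\iota_{Q,y}(t)=y+\frac{Q(y)}{t-y}.$$
Write $\tau_a(t)=t+a$.

Let $K$ be a field, $k$ an algebraically closed field, $U\subset K$ a subset, and $f:U\to k$ a map with infinite image. A pair $(g,g')\in\mathrm{PGL}_2(K)\times\mathrm{PGL}_2(k)$ is *compatible* if there is a finite set $\Sigma\subset k$ such that
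$$g(z)\in U\quad\text{and}\quad f(g(z))=g'(f(z))$$
for all $z\in U$ with $f(z)\notin\Sigma$.

**Proposition 5.1.** *Let $Q_1,Q_2\in K[t]$ and $Q_1',Q_2'\in k[t]$ be monic quadratic polynomials, with $Q_1'\neq Q_2'$. Assume that, for $i=1,2$ and every $y\in U$, the values $Q_i(y)$ and $Q_i'(f(y))$ are nonzero and the pair*
$$\bigl(\iota_{Q_i,y},\ \iota_{Q_i',f(y)}\bigr)\tag{5.1}$$
*is compatible. Then there exist a place $\sigma:\mathcal O\to k$ and elements $y_0\in U$, $b\in K^\times$, $b'\in k^\times$ such that*
$$\frac{y-y_0}{b}\in\mathcal O,\qquad \sigma\Bigl(\frac{y-y_0}{b}\Bigr)=\frac{f(y)-f(y_0)}{b'}$$
*for all $y\in U$ with $f(y)$ outside a finite set.*

*Proof.* Products of compatible pairs are compatible. The pairs (5.1) are involutions, so every element of the group $\Gamma$ which they generate is compatible. If $(1,g')\in\Gamma$, then $g'$ fixes infinitely many points, and $g'=1$. Thus the first component of an element of $\Gamma$ determines the second.

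Let $A\subset K$ be the additive group of those $a$ for which $(\tau_a,\tau_{a'})\in\Gamma$ for some $a'\in k$. Then $\alpha(a)=a'$ defines an additive map $\alpha:A\to k$.

*Step 1: the map $\alpha$ is nonzero.* Put $h=Q_2/Q_1$ and $h'=Q_2'/Q_1'$. The function $h'$ is nonconstant. For $y\in U$, the map $\eta_y=\iota_{Q_2,y}\,\iota_{Q_1,y}$ is the homothety
$$\eta_y(t)=y+h(y)(t-y).$$
It is paired in $\Gamma$ with the homothety of centre $f(y)$ and ratio $h'(f(y))$.

The commutator $\eta_y\eta_z\eta_y^{-1}\eta_z^{-1}$ is the translation by
$$a_{y,z}=(1-h(y))(1-h(z))(y-z).$$
Hence $a_{y,z}\in A$, and
$$\alpha(a_{y,z})=\bigl(1-h'(f(y))\bigr)\bigl(1-h'(f(z))\bigr)\bigl(f(y)-f(z)\bigr).\tag{5.2}$$
Since $f(U)$ is infinite, this is nonzero for suitable $y,z$. Fix $b\in A$ with $b'=\alpha(b)\neq0$.

*Step 2: construction of the place.* Let $R$ be the set of $m\in K$ such that $mA\subset A$ and, for some $m'\in k$,
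$$\alpha(ma)=m'\alpha(a)\qquad\text{for all }a\in A.$$
The element $m'$ is unique by Step 1. The set $R$ is a subring of $K$, and $m\mapsto m'$ is a ring homomorphism.

Every homomorphism from a subring of a field to an algebraically closed field extends to a place ([Bourbaki], Chapter VI, §2). Choose such an extension $\sigma:\mathcal O\to k$.

Suppose that $(g,g')\in\Gamma$ is a pair of affine maps, with slopes $m$ and $m'$. Conjugating the pairs of translations by it shows that
$$m\in R,\qquad\sigma(m)=m'.\tag{5.3}$$
In particular, $h(y)\in R$ and $\sigma(h(y))=h'(f(y))$ for $y\in U$. We may therefore fix $\lambda\in R$ with $\sigma(\lambda)\neq0,1$.

*Step 3: the place induces $\alpha$.* Write $Q=Q_1$ and $Q'=Q_1'$. Let $a\in A$, and let $y\in U$ have image outside a finite set depending on $a$. Then $y+a\in U$ and $f(y+a)=f(y)+\alpha(a)$. We compute
$$\iota_{Q,y+a}\,\tau_a\,\iota_{Q,y}(t)=y+a+\frac{Q(y+a)}{Q(y)}\,(t-y).$$
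The same calculation applies to the second component. By (5.3),
$$\sigma\Bigl(\frac{Q(y+a)}{Q(y)}\Bigr)=\frac{Q'(f(y)+\alpha(a))}{Q'(f(y))}.\tag{5.4}$$

Every monic quadratic polynomial, in every characteristic, satisfies
$$Q(y+\lambda a)-\lambda Q(y+a)+(\lambda-1)Q(y)=(\lambda^2-\lambda)a^2.$$
Choose $y$ so that (5.4) holds for each of $a,\lambda a,b,\lambda b$. Divide the identity by $Q(y)$ and apply $\sigma$. Comparing with the same identity for $Q'$, and using that $\lambda^2-\lambda$ is a unit of $\mathcal O$, we obtain
$$\sigma\Bigl(\frac{a^2}{Q(y)}\Bigr)=\frac{\alpha(a)^2}{Q'(f(y))},\qquad \sigma\Bigl(\frac{b^2}{Q(y)}\Bigr)=\frac{b'^2}{Q'(f(y))}\neq0.$$
It follows that $a/b\in\mathcal O$ and $\sigma(a/b)=\pm\alpha(a)/b'$.

For each fixed sign, the elements $a$ satisfying this equation form a subgroup of $A$. A group is not the union of two proper subgroups, so one sign works for all $a$. Taking $a=b$ shows that it can be taken to be $+$. Thus
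$$\sigma(a/b)=\alpha(a)/b'\qquad\text{for all }a\in A.\tag{5.5}$$

*Step 4: the place induces $f$.* Fix $y_0\in U$ with $h'(f(y_0))\neq1$. Let $y\in U$ satisfy $h'(f(y))\neq1$, which excludes only finitely many values of $f(y)$. Then $1-h(y)$ and $1-h(y_0)$ are units of $\mathcal O$. Apply (5.5) to $a_{y,y_0}$, use (5.2), and cancel these two units. This gives the required formula. ∎
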